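\documentclass[centertags,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\P{\mathbb P}
\def\K{\mathbb K}
\def\F{\mathbb F}
\def\fqq{\mathbb F_{q^2}}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cU{\mathcal U}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\GK{\mathcal{GK}}
\def\ep{\epsilon}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Curves on the Hermitian surface]{On curves of degree $q+1$\\ on the Hermitian surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Math. Subj. Class.: Primary 11G20, Secondary 14G15, 14H50}

\begin{abstract}
A curve of genus $g$ over $\fqq$ has at most $q^2+1+2gq$ rational points.
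The curves reaching this bound are, up to isomorphism, the curves of degree
$q+1$ on non-degenerate Hermitian varieties. In the plane there is only the
Hermitian curve. Here, those in three-dimensional space are determined for
every $q>27$ apart from six values, with no hypothesis on the genus, the
characteristic or linear normality. They are quotients of the Hermitian
curve by certain groups of order $2$ or $3$, one quotient for each subfield
of $\F_q$, and the Giulietti--Korchm\'aros curve.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Let $q$ be a power of a prime $p$. A non-singular curve of genus $g$ over
$\fqq$ is {\em maximal} if its number $N$ of rational points equals the
Hasse--Weil upper bound, that is,
$$
N=q^2+1+2gq\, .
$$
The basic example is the Hermitian curve $\cH_q$, with affine equation
$y^q+y=x^{q+1}$. Its quotients are also maximal; see \cite[Ch.~10]{hkt}.

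Korchm\'aros and Torres \cite{kt} turned the classification of maximal
curves into a problem of projective geometry. They proved that a curve is
maximal if and only if it is isomorphic to a curve of degree $q+1$ over
$\fqq$ that spans a space $\P^M$ and lies on a non-degenerate Hermitian
variety. For $M=2$ the curve is $\cH_q$. So the first case to be settled is
that of the Hermitian surface
$$
\cU:\quad X_0^{q+1}+X_1^{q+1}+X_2^{q+1}+X_3^{q+1}=0\, ,
$$
on which $q+1$ is the least degree of a non-planar curve over $\fqq$. Such
curves are also used in Finite Geometry to construct hemisystems \cite{kns}.

For $q=n^3$, Giulietti and Korchm\'aros \cite{gk} found on $\cU$ the curve
\begin{equation}\label{eqGK}
\GK_n:\quad y^n+y=x^{n+1}\, ,\qquad z^{n^2-n+1}=x^{n^2}-x\, ,
\end{equation}
which is not covered by $\cH_q$ when $n>2$. Further examples (see
\S\ref{s4}) are given, for each subfield $\F_n$ of $\F_q$, by
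\begin{equation}\label{eqE}
\cE_n:\quad Z+Z^n+Z^{n^2}+\cdots+Z^{q/n}=\mu t^{q+1}\, ,\qquad
\mu^{q-1}=-1\, .
\end{equation}
The main result, proved in \S\ref{s5}, is the complete list.

\begin{theorem}\label{thm1}
Suppose that
\begin{equation}\label{eqq}
q>27\, ,\qquad q\notin\{2^5,\,2^6,\,2^8,\,2^{11},\,3^5,\,3^8\}\, .
\end{equation}
Up to $\fqq$-isomorphism, the non-planar curves of degree $q+1$ on $\cU$
that are defined over $\fqq$ are exactly the following:
\begin{enumerate}
\item[\rm(a)] $\cH_q/U$, where $|U|=2$ and $q$ is odd;
\item[\rm(b)] $\cH_q/U$, where $|U|=3$ and $U$ is generated neither by a
homology nor by an elation;
\item[\rm(c)] $\cE_n$, where $\F_n$ is a subfield of $\F_q$;
\item[\rm(d)] $\GK_n$, where $q=n^3$.
\end{enumerate}
\end{theorem}

The finitely many values of $q$ excluded by (\ref{eqq}) are not settled
here. The theorem also has a form in which no finite field is mentioned. It
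is an analogue in $\P^3$ of the classification by Ballico and Hefez
\cite{bh} of plane curves of degree $q+1$ whose general tangent has contact
$q$.

\begin{corollary}\label{cor1}
Over an algebraically closed field of characteristic $p$, let
$\cX\subset\P^3$ be a non-planar curve of degree $d$ and geometric genus at
least $2$. Suppose that the osculating plane at a general point has contact
at least $d-1$. Then $q=d-1$ is a power of $p$. If $q$ satisfies
{\rm(\ref{eqq})}, then $\cX$ is projectively equivalent to one of the curves
on $\cU$ given by Theorem~{\rm\ref{thm1}}.
\end{corollary}

Earlier work deals with the two ends of the range of the genus. The rational
curves of degree $q+1$ on $\cU$ were determined by Ojiro \cite{o}. Maximal
curves of the largest genera were studied in \cite{rs}, \cite{fgt},
\cite{kt2}, \cite{bmn}. The strongest result in that direction is due to Ma
and Wang \cite{mw}. For $q\ge125$, they show that a maximal curve with
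$$
g\ge g_*=\tfrac12\bigl(q^{5/3}-2q+q^{2/3}\bigr)
$$
is a quotient of $\cH_q$ or is $\GK_n$. A curve on $\cU$ can have much
smaller genus; for instance, $\cE_{\sqrt q}$ has genus
$\frac12q(\sqrt q-1)$. We know of no earlier classification in the range
$0<g<g_*$. The problem of listing the linearly normal curves was raised in
\cite{ckt}, and their order sequences were studied in \cite{fg}. Linear
normality is not assumed here, and it fails for $\cE_n$ when $n>2$.

The proof is organized by the contact $\ep$ of the curve with its general
tangent line. The theory of St\"ohr and Voloch \cite{sv} shows that $g$ is
close to $q^2/(2\ep)$. The case $\ep=2$ then follows from the preprint
\cite{mw}, and this is the only place where a result of \cite{mw} is
needed. For $\ep>2$, the principal new step is Theorem~\ref{thm3}:
$$
q=\ep^2\qquad\text{or}\qquad q\ge\ep^3/3\, .
$$
It is proved with an auxiliary function, in the manner of Thue and Stepanov.
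In the second case the curve lies on a surface of degree about $\ep$, which
turns out to be a cone. Heights and the Gauss map of a surface of least
degree are also used, for $g\ge g_*$, in \cite[\S\S9--14]{mw}.

\smallskip\noindent
{\bf Convention.} Curves are projective and geometrically irreducible, and
affine equations stand for non-singular models. The algebraic closure of
$\fqq$ is $\K$, and $\Phi$ is the Frobenius morphism over $\fqq$. For vectors
$a,b$ and a power $m$ of $p$, we write $a\cdot b=\sum a_ib_i$ and
$a^{(m)}=(a_i^m)$. For a polynomial $G$, the polynomial $G^{(m)}$ is obtained
by raising the coefficients to the power $m$.

\section{Background}\label{s2}

This section lists the known results to be used. Here $\cX$ is a curve of
degree $d$ and geometric genus $g$, with function field $F=\K(\cX)$, and
$\kappa=2g-2$.

\begin{enumerate}
\item\label{bKT} {\em The natural embedding} \cite{kt}. Let $\cX$ have degree
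$q+1$, be defined over $\fqq$, span $\P^M$ and lie on $x\cdot x^{(q)}=0$.
Then $\cX$ is non-singular and maximal, and every maximal curve has such a
model. For $P\in\cX$, the hyperplane $P^\perp$ with coordinates $P^{(q)}$
cuts out the divisor
\begin{equation}\label{eqF}
qP+\Phi(P)\, .
\end{equation}
In particular, these divisors span the series of hyperplane sections.

\item\label{bSV} {\em Orders} \cite[\S\S1--2]{sv}. Let $\cX\subset\P^3$ be
non-planar and defined over $\fqq$. Its orders $j_0(P)<\dots<j_3(P)$ at $P$
and its generic orders $\ep_i$ satisfy $j_i(P)\ge\ep_i$, and $\ep_2$ is $2$
or a power of $p$. The Frobenius orders $\nu_0<\nu_1<\nu_2$ are obtained by
omitting $\ep_I$, where $I$ is the least dimension of an osculating space at
a general point $P$ that contains $\Phi(P)$. Also,
\begin{align*}
\sum_{P}\sum_i\,(j_i(P)-\ep_i)&\le\kappa\sum\ep_i+4d\, ,\\
\sum_{P\in\cX(\fqq)}\sum_i\,(j_{i+1}(P)-\nu_i)&\le\kappa\sum\nu_i+(q^2+3)d\, .
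\end{align*}

\item\label{bGV} {\em Powers} \cite{gv}. Let $\ep$ be a power of $p$. A
function in $F$ is an $\ep$-th power if and only if its Hasse derivatives
$D^i$ vanish for $0<i<\ep$. If the general tangent line of $\cX$ has contact
at least $\ep$, then the generic tangent line is stable under these $D^i$.
Hence the ratios of its Pl\"ucker coordinates are $\ep$-th powers.

\item\label{bH} {\em Heights.} A projective point $a$ over $F$ is a morphism
from the non-singular model of $\cX$. Its height $h(a)$ is the degree of
$a^*\mathcal O(1)$. The height of a subspace is that of its Pl\"ucker vector,
or minus the degree of the corresponding subbundle. The height of a
polynomial is that of its coefficient vector, and it is additive on products
by Gauss's lemma. A vector given by forms of bidegree $(i,j)$ in $(a,b)$ has
height at most $ih(a)+jh(b)$. If $a\wedge da\ne0$, then
$$
h(a\wedge da)=2h(a)+\kappa-\deg R\, ,
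$$
where $R\ge0$ has as support the points at which the differential of $a$
vanishes.

\item\label{bC} {\em Castelnuovo's bound} \cite[Ch.~7]{hkt}. If $\cX$ is
non-singular and spans $\P^M$, and $d-1=m(M-1)+e$ with $0\le e<M-1$, then
$g\le\binom m2(M-1)+me$. This bound does not increase with $M$.

\item\label{bHa} {\em Halphen's bound.} If $\cX\subset\P^3$ lies on no
surface of degree at most $\sigma$, and $d>2\sigma^2$, then
$$
\kappa\le d\Bigl(\frac d{\sigma+1}+\sigma-3\Bigr).
$$
This is the bound of \cite{gp}. In positive characteristic, the facts needed
for it are due to Bonacini. A general curve of least degree $s$ through a
general plane section is integral \cite{b1}, it lifts to a surface when
$d>2s^2$ \cite{b2}, and the Hilbert function of the section is of decreasing
type \cite{b3}.

\item\label{bMW} {\em Large genus} \cite[Theorem A(i), with $D=3$]{mw}. If
$q\ge27$, a maximal curve with $\kappa>(q+1)^2/4$ is $\fqq$-isomorphic to
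$\cH_q/U$ for a group $U$ of order at most $3$.
\end{enumerate}

Finally, a $\K$-isomorphism between maximal curves of genus at least $2$ is
defined over $\fqq$. Indeed, $\Phi$ acts as $-q$ on both Jacobians, and
automorphisms act faithfully on the Jacobian.

\section{Tangent lines of curves of degree $q+1$}\label{s3}

Let $\cX\subset\cU$ be a non-planar curve of degree $q+1$ and genus $g>0$,
defined over $\fqq$. The following notation is kept for the rest of the
paper:
\begin{enumerate}
\item[(a)] $d=q+1$ and $\kappa=2g-2$, so that $N=d^2+q\kappa$;
\item[(b)] $x\in F^4$ is the generic point of $\cX$, and $T=x\wedge dx$ is
its tangent line, so that $h(T)=2d+\kappa$;
\item[(c)] $\ep=\ep_2$, $r=q/\ep$ and $k=q/\ep^2$.
\end{enumerate}

The first lemma is a standard application of \S\ref{s2}(\ref{bSV}); compare
\cite{kt2}.

\begin{lemma}\label{l31}
The orders of $\cX$ are $0,1,\ep,q$, and $\Phi(P)$ is not on the tangent line
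at a general point $P$. Further,
\begin{equation}\label{eqk}
\frac{(q-3)d}{\ep+1}\le\kappa<(r-1)d\, .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{eqF}), $q$ is an order. If $\ep_2=q$, then $\ep_3=q+1$, so that
$P\sim\Phi(P)$ for general $P$ and $g=0$. Hence $\ep_3=q$.

The vector $x\wedge x^{(q^2)}$ has simple zeros at the rational points and
no others. If it represented $T$, then $2d+\kappa=(q^2+1)d-N$. This gives
$\kappa=d(d-3)$, which is impossible for a non-planar curve. As
$\Phi(P)\in P^\perp$, the Frobenius orders are $0,1,q$.

At a rational point, $j_3=q+1$. So \S\ref{s2}(\ref{bSV}) gives
$$
N\le(1+\ep+q)\kappa+4d\, ,\qquad (\ep+1)N\le(q+1)\kappa+(q^2+3)d\, .
$$
The first inequality is the lower bound in (\ref{eqk}). The second yields
$$
(q\ep-1)\kappa\le(q^2-q+2-\ep d)d<(q\ep-1)(r-1)d\, .\qedhere
$$
\end{proof}

Until further notice, assume that $\ep>2$. Then $\ep$ and $r$ are powers of
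$p$, and $r>1$. By \S\ref{s2}(\ref{bGV}), $T=\tau^{(\ep)}$ for a line $\tau$
over $\fqq(\cX)$. From (\ref{eqk}),
\begin{equation}\label{eqd}
\delta:=h(\tau)=\frac{2d+\kappa}\ep<\frac{(r+1)d}\ep\, .
\end{equation}
Since $T$ lies in the plane $x^{(q)}$, the line $\tau$ lies in the plane
$x^{(r)}$.

At a general point $P$, choose a basis of $\K^4$ such that
\begin{equation}\label{eqx}
x=e_0+\xi e_1+f_2e_2+f_3e_3\, ,
\end{equation}
where $\xi,f_2,f_3\in F$ have orders $1,\ep,q$ at $P$. Both $df_2/d\xi$ and
$f_2-\xi\,df_2/d\xi$ are ratios of Pl\"ucker coordinates of $T$. Therefore
\begin{equation}\label{eqa}
f_2=\alpha^\ep+\xi\gamma^\ep\, ,\qquad\ord_P\alpha=1\, ,\quad\ord_P\gamma\ge1\, .
\end{equation}
We regard $\alpha$ and $\gamma$ as power series in $\xi$. As $\alpha$ is a
local parameter, the map $\tau:\cX\to\P^5$ has non-zero differential.

\begin{lemma}\label{l32}
The tangent line of the map $\tau$ is the pencil of lines of the plane
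$x^{(r)}$ through some point $z$ over $F$. If the differential of $\tau$
vanishes at exactly $w$ points, then
$$
h(z)+w<\tfrac23rd\, .
$$
\end{lemma}

\begin{proof}
Let $O\subset F^4$ be the plane $x^{(r)}$. It is defined over $F^p$, so
$\bigwedge^2O$ contains the derivative of $\tau$ as well as $\tau$. Every
two-dimensional subspace of $\bigwedge^2O$ has the form $z\wedge O$. The
corresponding subbundle is isomorphic to $z\otimes(O/z)$, so its height is
$h(z)+rd$. By \S\ref{s2}(\ref{bH}), (\ref{eqk}) and (\ref{eqd}),
$$
h(z)+w\le2\delta+\kappa-rd<2\delta-d<\tfrac23rd\, .\qedhere
$$
\end{proof}

Now let $\cY=\{P^{(q)}:P\in\cX\}$, with generic point $y$. This is the
conjugate of $\cX$ over $\F_q$, so all of the above applies to it with the
same numerical invariants. Write its tangent line as $\bar\tau^{(\ep)}$.

\begin{lemma}\label{l33}
Let $P$ be general, and let $Q\in\cY$ be the point with $Q^{(q)}=P$. There
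are $t,u,v\in\K(\cY)$, with $\deg t=q$ and $h(1:u:v)\le\delta$, such that
\begin{enumerate}
\item[\rm(1)] $\ord_Qt=q$, $\ \ord_Qu=r$ and $\ \ord_Qdt=q\ep$;
\item[\rm(2)] $\ord_Qdu\ge qr$ and $\ \ord_Qdv\ge qr$;
\item[\rm(3)] $\ord_Q\bigl(v-\alpha(t)-\gamma(t)u\bigr)\ge q\min(r,\ep)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Scale $y$ to be regular and non-zero at $Q$, and put $b_i=e_i\cdot y$. A
prime denotes the derivative with respect to a local parameter at $Q$, and
$O(m)$ denotes a function of order at least $m$ at $Q$. A tilde denotes
pull-back by the map $\cY\to\cX$, $y\mapsto y^{(q)}$. Thus
$\tilde\xi,\tilde f_2,\tilde f_3$ are $q$-th powers of orders $q,q\ep,q^2$.
The equation $y^{(q)}\cdot y=0$ and its derivative read
\begin{equation}\label{eqb}
b_0+\tilde\xi b_1+\tilde f_2b_2+\tilde f_3b_3=0\, ,\qquad
b_0'+\tilde\xi b_1'+\tilde f_2b_2'+\tilde f_3b_3'=0\, .
\end{equation}
The planes $b_0,b_1,b_2$ meet at $P^{(q)}=\Phi(Q)$, and $b_0$ cuts out
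$qQ+\Phi(Q)$ on $\cY$. So (\ref{eqb}) gives $b_1(Q)\ne0$. The function
$t=-b_0/b_1$ therefore has zero divisor $qQ$, and
\begin{equation}\label{eqt}
t=\tilde\xi+O(q\ep)\, .
\end{equation}

Put $W_{ij}=b_ib_j'-b_jb_i'$. From (\ref{eqb}),
$$
-W_{02}=\tilde\xi\,W_{12}+O(q^2)\, ,\qquad W_{01}=\tilde f_2W_{12}+O(q^2)\, .
$$
If $W_{12}(Q)=0$, then all three minors vanish at $Q$, and the tangent line
at $Q$ passes through $\Phi(Q)$. This contradicts Lemma~\ref{l31}. So
$W_{12}(Q)\neq0$, and $t'=W_{01}/b_1^2$ has order $q\ep$.

The $W_{ij}$ are Pl\"ucker coordinates of the tangent line of $\cY$. Hence
there are functions $u,v$ with $h(1:u:v)\le\delta$ and
$$
u^\ep=-W_{02}/W_{12}=\tilde\xi+O(q^2)\, ,\qquad
v^\ep=W_{01}/W_{12}=\tilde f_2+O(q^2)\, .
$$
Taking $\ep$-th roots and using (\ref{eqa}) gives
$$
u=\tilde\xi^{1/\ep}+O(qr)\, ,\qquad
v=\alpha(\tilde\xi)+\gamma(\tilde\xi)u+O(qr)\, .
$$
Here $\tilde\xi^{1/\ep}$ is an $r$-th power of order $r$, which completes
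(1). Since $p$ divides $qr$, the derivative of a term $O(qr)$ is again
$O(qr)$, and (2) follows. Finally, (3) follows from (\ref{eqt}).
\end{proof}

\begin{lemma}\label{l34}
The line bundle $\cM=\tau^*\mathcal O(1)\otimes\mathcal O_{\cX}(-1)$ has
$h^0(\cM)\ge1$. Consequently $\delta\ge d$ and $k\ge1$. If $h^0(\cM)=1$,
then the six Pl\"ucker coordinates of $\tau$ are linearly dependent over
$\fqq$.
\end{lemma}

\begin{proof}
On $\cX\times\cY$, consider the sections $b=x\cdot y$ and
$\beta=\tau\cdot\bar\tau$. In local parameters, up to a unit,
$$
\beta^\ep=(x\cdot y)(x'\cdot y')-(x\cdot y')(x'\cdot y)\, .
$$
On $\{P\}\times\cY$ this is $W_{01}$, so $\beta\ne0$. By (\ref{eqF}), the
divisor of $b$ is the reduced union of the graphs $y=x^{(q)}$ and
$x=y^{(q)}$. On the first graph $x'\cdot y=0$, and on the second
$x\cdot y'=0$. So $\beta$ vanishes on both, and $\beta/b$ is regular. Its
restriction to a general fibre $\cX\times\{Q\}$ is a non-zero section of
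$\cM$. Hence $\delta\ge d$, and (\ref{eqd}) gives $r\ge\ep$.

If $h^0(\cM)=1$, the sections $\beta(\cdot,Q)$ span a space of dimension at
most $4$. If the coordinates of $\tau$ were independent, so would be those
of $\bar\tau$, and this dimension would be $6$.
\end{proof}

The next result removes the values of $\ep$ between $(3q)^{1/3}$ and
$q^{1/2}$.

\begin{theorem}\label{thm3}
If $\ep>2$, then either $q=\ep^2$ or $q\ge\ep^3/3$.
\end{theorem}

\begin{proof}
Suppose not, so that $2\le k<\ep/3$. Put $m=\lfloor2\ep/3\rfloor$; then
$m+k+1\le\ep$. For a triple $R=(R_0,R_1,R_2)$ of polynomials over $\K$ of
degree at most $m$, let
$$
E(R)=R_0(t)+R_1(t)u+R_2(t)v\, ,
$$
with $t,u,v$ as in Lemma~\ref{l33}. By (\ref{eqd}), $\delta<(k+1)q$. So the
pole divisor of $E(R)$ has degree at most $mq+\delta<q\ep$, and
\begin{equation}\label{eqz}
E(R)=0\quad\text{if and only if}\quad\ord_QE(R)\ge q\ep\, .
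\end{equation}

(a) First a relation is constructed. By Lemma~\ref{l33}(3),
$$
E(R)=(R_0+\alpha R_2)(t)+(R_1+\gamma R_2)(t)\,u+O(q\ep)\, .
$$
The first two terms have orders congruent to $0$ and $r$ modulo $q$, so they
cannot cancel. Thus $E(R)=0$ if and only if
\begin{equation}\label{eqc}
R_0+\alpha R_2\equiv R_1+\gamma R_2\equiv0\pmod{t^\ep}\, .
\end{equation}
These are $2\ep$ linear conditions on $3(m+1)>2\ep$ unknowns. Choose a
non-zero solution $R$ of least degree. If $R_2(0)=0$, then (\ref{eqc}) shows
that $t$ divides every $R_i$, and $E(R/t)=0$, contrary to minimality. So
$R_2(0)\ne0$, and
$$
R_0'(0)=-\alpha'(0)R_2(0)\ne0\, .
$$

(b) Now differentiate $E(R)=0$. With $R'=(R_0',R_1',R_2')$, this gives
$$
E(R')\,dt=-R_1(t)\,du-R_2(t)\,dv\, .
$$
By Lemma~\ref{l33}(1),(2),
$$
\ord_QE(R')\ge qr-q\ep=(k-1)q\ep\ge q\ep\, .
$$
So $E(R')=0$ by (\ref{eqz}). But $R'$ is non-zero and has smaller degree than
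$R$, a contradiction.
\end{proof}

\section{The examples}\label{s4}

This section checks that the curves of Theorem~\ref{thm1} occur, and
characterizes those of types (c) and (d) by cones containing them.

A curve of type (a) has genus $(q-1)^2/4$, and one of type (b) has genus at
least $(q^2-q-2)/6$; see \cite{ckt2}, \cite{gsx}. Both numbers exceed
$(q-1)(q-2)/6$. By \S\ref{s2}(\ref{bC}), the natural embedding has $M\le3$,
and $M\ne2$ because the genus is less than $q(q-1)/2$. The embedding of
$\GK_n$ in $\cU$ is given in \cite{gk}.

The curve $\cE_n$ does not depend on $\mu$, as is seen by scaling $t$. It is
the quotient of the model $y^q-y=\mu t^{q+1}$ of $\cH_q$ by the elations
$y\mapsto y+a$ with $a\in\F_n$, and its genus is $\frac12q(q/n-1)$. The
functions $t,t^n,Z$ have a single common pole, of orders $q/n,q,q+1$. So
$(1:t:t^n:Z)$ maps $\cE_n$ birationally onto a non-planar curve of degree
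$q+1$. Applying $a\mapsto a^n-a$ to (\ref{eqE}) gives
$$
Z^q-Z=\mu^n(t^n)^{q+1}-\mu t^{q+1}\, .
$$
After multiplication by $\mu$, this is the equation of a non-degenerate
Hermitian surface.

In the next two propositions, $\cX$ is as in \S\ref{s3}, with $\ep>2$.

\begin{proposition}\label{p41}
Suppose that the projection of $\cX$ from an $\fqq$-rational point $V$ is, in
suitable coordinates, $(1:t^\ep:f(t))$, where $t\in\fqq(\cX)$ and $f$ is a
polynomial of degree at most $\ep$. Then $\F_\ep\subseteq\F_q$, and $\cX$ is
$\fqq$-isomorphic to $\cE_\ep$.
\end{proposition}

\begin{proof}
The projection has height $\ep\deg t$. This height is $q$ if $V\in\cX$ and
$q+1$ otherwise. Hence $V\in\cX$ and $\deg t=r$. The hypothesis is preserved
by fractional linear substitutions in $t$, so assume that $t(V)=\infty$. The
plane $V^\perp$ meets $\cX$ only at $V$, so it corresponds to a constant
polynomial.

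Choose affine coordinates over $\fqq$ in which $V^\perp$ is the plane at
infinity, $V$ is on the $z$-axis, and $\cU$ is
$z^q+z=x_1^{q+1}+x_2^{q+1}$. Translations of $(x_1,x_2)$ over $\fqq$ extend
to automorphisms of $\cU$, so $x_1,x_2$ may be taken to be polynomials in $t$
without constant term. Their span has a basis $t^\ep,f$ with $f(0)=0$ and
$l=\deg f<\ep$. Then
\begin{equation}\label{eqH}
z^q+z=H(t)=a\,t^{\ep(q+1)}+b\,t^{q\ep}f+b^qt^\ep f^q+c\,f^{q+1}\, ,
\end{equation}
where $a,c\in\F_q$ and $ac\ne b^{q+1}$. No exponent of $t$ occurs in two of
the four terms. Some exponent $i$ occurring in $f$ is prime to $p$, since
otherwise $dx_1=dx_2=dz=0$.

The extension $F=\K(t,z)$ of $\K(t)$ is Galois. Its group consists of $r$
translations $z\mapsto z+w$ with $w^q=-w$. For $\lambda^q=-\lambda$, the
function
$$
\phi=-\bigl(\lambda z+(\lambda z)^p+\dots+(\lambda z)^{q/p}\bigr)
$$
satisfies $\phi^p-\phi=\lambda H$. It is invariant precisely when all the
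products $\lambda w$ have trace zero from $\F_q$ to $\F_p$. This holds for a
set $\Lambda$ of $q/r=\ep$ values of $\lambda$, and then $\phi\in\K[t]$.
Writing $H=\sum H_mt^m$, we obtain
\begin{equation}\label{eqAS}
\sum_{j\ge0}(\lambda H_{mp^j})^{1/p^j}=0\qquad
\text{for $\lambda\in\Lambda$ and $p\nmid m$}\, .
\end{equation}
So if an exponent $m$ prime to $p$ occurs in $H$, then so does some $mp^j$
with $j\ge1$.

As $p(i+q\ep)>\ep(q+1)$, it follows that $b=0$. Hence $ac\neq0$, and $i+ql$
occurs in $H$. A multiple $p^j(i+ql)$ with $j\ge1$ exceeds $\deg f^{q+1}$, so
the one that occurs is $\ep(q+1)$. Therefore $i=l=1$, and we may take $f=t$.

Now (\ref{eqAS}) says that $\lambda a=-(\lambda c)^\ep$ for all
$\lambda\in\Lambda$. The $\ep$ roots of this equation form a one-dimensional
space over $\F_\ep$. Ratios of non-zero elements of $\Lambda$ lie in $\F_q$,
so $\F_\ep\subseteq\F_q$. Take $\lambda\in\Lambda$ non-zero, and put
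$\mu=\lambda c$ and $Z=\lambda z$. Then (\ref{eqH}) becomes
$$
Z^q-Z=(\mu t^{q+1})^\ep-\mu t^{q+1}\, .
$$
Thus $Z+Z^\ep+\dots+Z^{q/\ep}-\mu t^{q+1}$ is a constant in $\F_\ep$. It is
removed by adding an element of $\F_q$ to $Z$.
\end{proof}

\begin{proposition}\label{p42}
Suppose that $\cX$ lies on a cone with $\fqq$-rational vertex $V\notin\cU$,
whose base $\cC$ is projectively equivalent to $\cH_\ep$ over $\K$. Then
$q=\ep^3$, and $\cX$ is $\fqq$-isomorphic to $\GK_\ep$.
\end{proposition}

\begin{proof}
Choose coordinates in which $V=(1:0:0:0)$ and $\cU$ is
$X_0^{q+1}=H(X_1,X_2,X_3)$. The projection $\cX\to\cC$ has degree
$m=d/(\ep+1)$. Since $d=k\ep^2+1$, it follows that $\ep+1$ divides $k+1$.

Let $B$ be a point of $\cC$ on the curve $H=0$. At a point of $\cX$ over
$B$, the order of $H$ is at least $d$ and the ramification index is at most
$m$. So $H$ has order at least $\ep+1$ on $\cC$ at $B$. The curve $H=0$ is
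non-singular and has contact at least $q>\ep+1$ with its tangent line at $B$.
Hence this line meets $\cC$ at $B$ with multiplicity $\ep+1=\deg\cC$, and the
order of $H$ is exactly $\ep+1$.

By B\'ezout's theorem there are $d$ such points $B$, and each is a total
inflexion of $\cC$. The total inflexions of $\cH_\ep$ are its $\ep^3+1$
points over $\F_{\ep^2}$. So $k\le\ep$, whence $k=\ep$ and all of them occur.

Take affine coordinates in which $\cC$ is $y^\ep+y=x^{\ep+1}$. On the affine
part of $\cC$, the functions $H$ and $(x^{\ep^2}-x)^{\ep+1}$ have the same
divisor. There is only one point at infinity, so they are proportional.
Therefore $X_0^m$ is a constant multiple of $x^{\ep^2}-x$ on $\cX$, where
$m=\ep^2-\ep+1$. This gives (\ref{eqGK}) over $\K$, and the isomorphism
descends to $\fqq$ by the last remark of \S\ref{s2}.
\end{proof}

\section{Proof of the main result}\label{s5}

In this section, $q$ satisfies (\ref{eqq}). The curve $\cX$ is as in
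\S\ref{s3}, still with $\ep>2$. The two alternatives of Theorem~\ref{thm3}
are taken in turn.

\begin{lemma}\label{l51}
If $q=\ep^2$, then $\cX$ is $\fqq$-isomorphic to $\cE_\ep$.
\end{lemma}

\begin{proof}
Put $e=\deg\cM=\delta-d$. By Lemma~\ref{l34} and (\ref{eqd}), $0\le e\le\ep$.
Also $\kappa=(\ep-2)d+\ep e$, so that
$$
N=(\ep-1)q^2+(e+1)\ep q+1\, .
$$
Hence $N>(\ep-1)(q^2+1)$, and $N>\ep(q^2+1)$ if $e=\ep$. A non-constant
function in $\fqq(\cX)$ has degree at least $N/(q^2+1)$. So its degree is at
least $\ep$ and greater than $e$. As $\cM$ is defined over $\fqq$, this gives
$h^0(\cM)=1$. By Lemma~\ref{l34}, $\tau$ lies in a linear complex defined
over $\fqq$.

Suppose that the complex is non-singular. Its lines in the plane $x^{(r)}$
form the pencil through the pole $z$ of that plane, and $h(z)=rd$. This
pencil contains $\tau$ and is defined over $F^p$, so it is the tangent line
of the map $\tau$. This contradicts Lemma~\ref{l32}.

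So all the tangent lines of $\cX$ meet a line $\ell_0=\ell_1=0$ defined over
$\fqq$. By \S\ref{s2}(\ref{bGV}), $\ell_1/\ell_0=t^\ep$ with
$t\in\fqq(\cX)$. From $\ep\le\deg t\le d/\ep$, we get $\deg t=\ep$. Hence
$\ell_0$ cuts out a divisor $D=V+\ep(t)_\infty$, where $V$ is a rational
point.

If $h^0(D)\ge\ep+3$, then \S\ref{s2}(\ref{bC}) gives $2g\le\ep(\ep-1)^2$.
This means that $\kappa\le(\ep-2)d$, contrary to (\ref{eqk}). So
$h^0(D-V)\le\ep+1$, and the Riemann--Roch space of $D-V$ is spanned by
$1,t,\dots,t^\ep$. Proposition~\ref{p41} now applies to the projection from
$V$.
\end{proof}

For the next five lemmas, assume that $k\ge2$, so that $q\ge\ep^3/3$. Let
$\Sigma$, with equation $G=0$, be a surface of least degree $s$ containing
$\cX$, and put $c=s-\ep$. By minimality, $G$ is irreducible.

\begin{lemma}\label{l52}
The following inequalities hold:
$$
s^2<d\, ,\qquad\kappa\ge\tfrac14(s+2)^2d\, ,\qquad 2c<\ep\, .
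$$
Moreover, $3c^2<s$ if $c\ge3$.
\end{lemma}

\begin{proof}
Since $q$ and $\ep$ are powers of $p$, condition (\ref{eqq}) leaves the four
cases below. To each we attach a number $c_0$.
$$
\begin{array}{c|cccc}
q&\ge2\ep^3&\ep^3&\ep^3/2&\ep^3/3\\ \hline
\ep&\ge3&\ge5&\ge32&\ge81\\
c_0&1&2&3&4
\end{array}
$$
With $\sigma=\ep+c_0$, we have in each case
\begin{gather*}
q\ge2\sigma^2\, ,\qquad c_0q\ge(\ep+1)(\sigma+1)(\sigma-2)\, ,\\
4q\ge(\ep+1)(\sigma+2)^2+12\, .
\end{gather*}
It suffices to check these at the least value of $\ep$, because the
right-hand sides divided by $\ep^3$ decrease with $\ep$. The second
inequality gives
$$
\frac{q-3}{\ep+1}>\frac d{\sigma+1}+\sigma-3\, .
$$
So $s\le\sigma$, by (\ref{eqk}) and \S\ref{s2}(\ref{bHa}). The assertions
follow from the other two inequalities, (\ref{eqk}) and the table.
\end{proof}

As $s^2<d$, the surface $\Sigma$ is unique, and so it is defined over $\fqq$.
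Write
$$
G(a+v)=\sum_iG_i(a,v)\, ,
$$
where $G_i$ has bidegree $(s-i,i)$. By the minimality of $s$,
\begin{equation}\label{eqmin}
i\ge1\ \text{ and }\ G_i\ne0\qquad\text{imply}\qquad G_i(x,\cdot)\ne0\, .
\end{equation}
In particular, $\Sigma$ is non-singular at a general point $P$ of $\cX$. Let
$\Pi_P$ be the tangent plane there. The generic one is $\Pi$, with equation
$G_1(x,\cdot)=0$.

\begin{lemma}\label{l53}
Let $P\in\cX$ be general, and let $U_1,U_2$ be independent linear forms on
$\Pi_P$ vanishing at $P$. Then the restriction of $G$ to $\Pi_P$ lies in the
ideal $(U_1^\ep,U_2^\ep)$. In particular, $c\ge0$.
\end{lemma}

\begin{proof}
Take affine coordinates $U_1,U_2,U_3$ centred at $P$, in which $\Pi_P$ is
$U_3=0$ and the tangent line of $\cX$ is the $U_1$-axis. Locally $\Sigma$ is
$$
U_3=\phi(U_1,U_2)=\sum_b\phi_b(U_1)U_2^b\, .
$$
Let $j\ge2$ be the order of $\phi$. It is the multiplicity of the tangent
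plane section at a general point of $\cX$, and so $j\le s$. The Hasse
derivatives of $\phi$ of orders $2,\dots,j-1$ vanish along $\cX$. On $\cX$,
both $U_2$ and $U_3$ are divisible by $U_1^\ep$. Hence $U_1^\ep$ divides
\begin{equation}\label{eqphi}
\phi_0\, ,\qquad\phi_b\ \ (2\le b<j)\, ,\qquad\text{and also }\ \phi_1'\
\text{ if }j\ge3\, .
\end{equation}
If $j\ge\ep$, then $U_1^{\ep-1}$ divides $\phi_1$, and (\ref{eqphi}) shows
that $\phi\in(U_1^\ep,U_2^\ep)$. This is the assertion, since $G$ restricts
to a unit times $\phi$.

Suppose that $j<\ep$. By (\ref{eqphi}), the leading form of $\phi$ is
$$
\lambda U_1^{j-1}U_2+\lambda'U_2^j\, .
$$
So $T$ is a component of the section of $G_j(x,\cdot)=0$ by $\Pi$. Let $m$ be
its multiplicity. The line through two variable points $a,b$ meets $\Pi$ at
$(\Pi\cdot b)a-(\Pi\cdot a)b$. Substituting this point into $G_j(x,\cdot)$
gives a non-zero polynomial in $a,b$ that is divisible by
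$(T\wedge a\wedge b)^m$. By \S\ref{s2}(\ref{bH}),
\begin{equation}\label{eqh}
m\,h(T)\le j\,h(\Pi)+(s-j)d\, .
\end{equation}

If $\lambda=0$, then $m=j$. Since $h(\Pi)\le(s-1)d$, we get
$$
h(T)<2sd\le\tfrac14(s+2)^2d\, .
$$

If $\lambda\ne0$, then (\ref{eqphi}) shows that $j=2$ or $p$ divides $j-1$.
In the latter case, $G_j=\sum v_i\,\partial G_{j-1}/\partial a_i$. So
$G_{j-1}\ne0$ in both cases. By (\ref{eqmin}), $G_{j-1}(x,\cdot)$ is a
non-zero form, and it vanishes on $\Pi$. Hence $h(\Pi)\le(s-j+1)d$, and
(\ref{eqh}) gives
$$
h(T)<(j+1)(s-j+1)d\le\tfrac14(s+2)^2d\, .
$$

As $h(T)>\kappa$, both cases contradict Lemma~\ref{l52}.
\end{proof}

The planes $\Pi_P$ describe a curve $\cN$ in the dual space. Let $\rho$ be
its degree.

\begin{lemma}\label{l54}
Either $2\rho\le s$, or $G=\sum a_{ij}X_i^\ep X_j$ for a matrix $(a_{ij})$ of
rank at least $3$.
\end{lemma}

\begin{proof}
Suppose that $2\rho>s$, and let $c<i<\ep$. By Lemma~\ref{l53},
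$G_i(a,v)=0$ whenever $a,v\in\Pi_P$. So $G_i$ is divisible by the Chow form
of $\cN$, which is irreducible of bidegree $(\rho,\rho)$. Hence $G_i=0$.

Consider a monomial of $G$ with all exponents less than $\ep$. The $p$-adic
digits of its exponents express $s$ as a sum of powers of $p$, each at most
$\ep/2$. As $c<\ep/2$, some partial sum $i$ satisfies $c<i<\ep$. By Lucas's
theorem $G_i\ne0$, a contradiction. Therefore
$$
G=\sum X_i^\ep A_i\, ,\qquad\deg A_i=c\, .
$$
Since $G$ is irreducible, $c\ge1$ and the $A_i$ have no common factor. By
Lemma~\ref{l53}, the form $G_c(x,\cdot)=\sum x_i^\ep A_i$ vanishes on $\Pi$.

Suppose that $c\ge2$ and that some form $\sum a_iA_i$ has no linear factor.
Restrict all these forms to a general plane, on which that form still has no
linear factor. A ternary form $A$ vanishes on a line $L$ exactly when
$A(L\times L')=0$ for all lines $L'$. These are equations of degree $c$ in
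$L$. For the chosen form, three suitable linear combinations of them have no
common zero. Their resultant is then a non-zero form $\Delta(a)$ of degree
$3c^2$, which vanishes whenever $\sum a_iA_i$ has a linear factor. For $c=2$,
take instead for $\Delta$ the discriminant of the conic, which has degree
$3$. In each case $\deg\Delta<s$, by Lemma~\ref{l52}. But
$\Delta(x^{(\ep)})=0$, contrary to the minimality of $s$.

So, if $c\ge2$, every form $\sum a_iA_i$ has a linear factor. By Bertini's
irreducibility theorem, either all of them are $c$-th powers of linear forms,
or the system is composed with a pencil of planes. The first alternative
gives $G_1(x,\cdot)=0$, and the second gives $\rho=1$. Both are impossible.

Thus $c=1$. The matrix has rank at least $3$, because $\rho>1$.
\end{proof}

\begin{lemma}\label{l55}
If $2\rho\le s$, then $\F_\ep\subseteq\F_q$ and $\cX$ is $\fqq$-isomorphic to
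$\cE_\ep$.
\end{lemma}

\begin{proof}
(a) First we show that $\Sigma$ is ruled. The geometric genus $\pi$ of $\cN$
satisfies $2\pi-2\le\rho(\rho-3)<\kappa$. So the map $\cX\to\cN$ is not
generically injective, and a general plane of $\cN$ is $\Pi_P$ for two
distinct points $P$. By Lemma~\ref{l53}, in suitable coordinates on this
plane, the restriction of $G$ lies in
$$
(U_1^\ep,U_2^\ep)\cap(U_0^\ep,U_2^\ep)=(U_2^\ep,\,U_0^\ep U_1^\ep)\, .
$$
Since $s<2\ep$, the plane section contains a unique line of multiplicity at
least $\ep$, and this line passes through both points.

These lines sweep out $\Sigma$. Only one of them passes through a general
point of $\Sigma$, because it is determined by the tangent plane at that
point. Let $B$ be the normalization of the curve that they form in the
Grassmannian. It maps generically bijectively to $\cN$, so its genus is
$\pi$. Let $S\to B$ be the corresponding $\P^1$-bundle. The map $S\to\Sigma$
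is separable, since the map from $B$ to the Grassmannian has non-zero
differential. Hence it is birational.

(b) Next we show that $\pi=0$. A general plane section of $\Sigma$ is
birational to $B$, and its general tangent has contact at least $\ep$. Its
dual curve is a general projection of $\cN$, so it has degree $\rho$. By
\S\ref{s2}(\ref{bGV}),(\ref{bH}),
\begin{equation}\label{eqrho}
\ep\rho\le2s+2\pi-2\, .
\end{equation}
Hence $\rho(\ep+3-\rho)\le2s<3\ep$. As $\rho<\ep$, this forces $\rho\le2$,
and so $\pi=0$.

(c) Since $\Sigma$ is non-singular at a general point of $\cX$, the curve
$\cX$ lifts to $S$. If it meets a fibre $m$ times, the adjunction formula
gives
$$
\kappa=-sm^2+(2d+s-2)m-2d\, .
$$
Taking the maximum over real $m$ and using $s^2<d$, we find that
$$
s\kappa\le d(d-s-2)+\tfrac14(s-2)^2<d(q-s)\, .
$$
If $s\ge\ep+1$, this contradicts (\ref{eqk}). So $s=\ep$, and (\ref{eqrho})
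gives $\rho=1$.

The planes of $\cN$ may now be written $X_1=\lambda X_0$. On each of them $G$
is the $\ep$-th power of a linear form. So, in suitable coordinates,
$$
G=X_2^\ep-A(X_0,X_1)\, .
$$
Thus $\Sigma$ is a cone, whose base has a birational parametrization
$(1:t^\ep:f(t))$ with $\deg f\le\ep$. Since $\Sigma$ is defined over $\fqq$,
so is its vertex. After a fractional linear substitution, so is $t$. The
result follows from Proposition~\ref{p41}.
\end{proof}

\begin{lemma}\label{l56}
If $G=\sum a_{ij}X_i^\ep X_j$ with $(a_{ij})$ of rank at least $3$, then
$q=\ep^3$ and $\cX$ is $\fqq$-isomorphic to $\GK_\ep$.
\end{lemma}

\begin{proof}
Here $\Pi=\nu^{(\ep)}$, where $\nu=Lx$ for a constant matrix $L$ of the same
rank. The planes $\nu$ and $x^{(r)}$ both contain $\tau$, and they are
distinct because $h(\nu)\le d<rd$. So $\nu\wedge x^{(r)}$ represents $\tau$.
Let $J$ be its divisor of zeros, where $\nu$ and $x$ are scaled to be regular
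and non-zero at each point. Then
\begin{equation}\label{eqJ}
\deg J=h(\nu)+rd-\delta\, .
\end{equation}

Suppose that $L$ has rank $4$. At a point of $J$, choose coordinates in which
$\nu=(1,\xi,O(\xi^\ep),O(\xi^\ep))$ for a local parameter $\xi$. Then
$x^{(r)}$ is proportional to $(1,0,0,0)+O(\xi^r)$. So the point has
multiplicity one in $J$, and $\tau$ is constant modulo $\xi^{\ep-1}$. The
differential of $\tau$ therefore vanishes at
$d+rd-\delta>\frac23rd$ points or more. This contradicts Lemma~\ref{l32}.

So $L$ has rank $3$, and $\nu(\cX)$ is a plane curve projectively equivalent
to the projection of $\cX$ from $V=\ker L$. Since $G^{(r)}(x^{(r)})=0$, the
section $G^{(r)}(\nu)$ vanishes on $J$. Its degree is $(\ep+1)h(\nu)$. As
$k\ge2$, inequality (\ref{eqd}) gives
$$
rd-\delta>\bigl(k(\ep-1)-1/\ep\bigr)d>\ep d\ge\ep\,h(\nu)\, .
$$
By (\ref{eqJ}), $G^{(r)}(\nu)=0$. Hence $\nu(\cX)$ has degree at most $s$, and
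$\cX$ lies on a cone of degree at most $s$ with vertex $V$. By uniqueness
this cone is $\Sigma$, and $V$ is rational. Its base is given by a ternary
form $\sum a'_{ij}X_i^\ep X_j$ of rank $3$. By Lang's theorem, the base is
projectively equivalent to $\cH_\ep$.

Finally, $\nu(\cX)$ lies on the cone $G^{(r)}=0$, whose vertex is $V^{(r)}$.
It also lies in the plane with coordinates $V^{(1/\ep)}$, since $V\in\Pi$. If
$V\in\cU$, this plane contains the vertex, so that $\nu(\cX)$ is a line and
$\cX$ is planar. Hence $V\notin\cU$, and Proposition~\ref{p42} applies.
\end{proof}

The assumptions $g>0$ and $\ep>2$ are now dropped.

\begin{proof}[Proof of Theorem \ref{thm1}]
All the listed curves occur, by \S\ref{s4}. Conversely, let $\cX\subset\cU$
be non-planar, of degree $q+1$ and defined over $\fqq$. If $g=0$, then $\cX$
is isomorphic to $\cE_q$. If $g>0$ and $\ep>2$, then $\cX$ is of type (c) or
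(d), by Theorem~\ref{thm3} and Lemmas \ref{l51}--\ref{l56}.

If $g>0$ and $\ep=2$, then (\ref{eqk}) gives $\kappa\ge(q-3)d/3>d^2/4$. By
\S\ref{s2}(\ref{bMW}), $\cX$ is isomorphic to $\cH_q/U$ with $|U|\le3$. The
group is non-trivial, as $\cX$ is non-planar. It is not generated by a
homology of order $3$, since then $\kappa=(q-4)d/3$. All groups of elations
of order $p$ are conjugate, and they give $\cE_p$. The remaining groups give
types (a) and (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Work on the non-singular model, and let $D$ be a plane section. The contact
is not $d$, since otherwise $d$ would annihilate the Jacobian. So
$qP+\psi(P)\sim D$ for a map $\psi$ of the curve to itself, and $\psi$ is a
morphism because the curve embeds in its Jacobian. It induces $-q$ on the
Jacobian, so its degree is $q^2$.

As the genus is at least $2$, the map $\psi$ is purely inseparable. Hence $q$
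is a power of $p$. By Lang's theorem, applied to the tricanonical embedding,
the curve has a model over $\fqq$ with Frobenius morphism $\psi$. This model
is maximal, and the series of plane sections contains all the divisors
(\ref{eqF}). Their span has dimension $2$ only for $\cH_q$, in which case
$|D|$ itself has dimension $2$. So they span the series of plane sections,
and $\cX$ is projectively equivalent to the image of the natural embedding.
Theorem~\ref{thm1} completes the proof.
\end{proof}

\end{document}
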